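\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Closed-Form Quasi-Classical Spectrum of Synchrotron Radiation by Fermions in a Rigidly Rotating Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum analytically over the final states in the synchrotron radiation of a fermion carried by a rigidly rotating medium. At high energy the spectrum is a single integral of Airy functions over the orbit. It holds for any longitudinal momentum and any radial quantum number, with relative corrections of order $\gamma^{-2}$, and it corrects the rotational term of the existing quasi-classical formula. Rotation acts as a local refractive index and produces a Cherenkov threshold, above which we also obtain the intensity to all orders in the rotation velocity. Counter-rotation reduces the intensity at every angular velocity only if the orbit encloses the rotation axis.
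\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The quark-gluon plasma formed in heavy-ion collisions is both magnetized and rotating. This led Buzzegoli, Kroth, Tuchin and Vijayakumar to compute the synchrotron radiation of a fermion that takes part in a rigid rotation \cite{BKTV1,BKTV2}. Their numerical results show enhancement when the medium turns in the sense of the gyration, and suppression when it turns against it. Fast rotation, where the boundary matters, was studied in \cite{BT1,BT2}, and the photon yield of a plasma was evaluated numerically in \cite{RoSyRa}. These calculations are costly, because the energy depends on the radial quantum number $a$, so that the completeness relation no longer removes the sum over its final value $a'$.

Buzzegoli, Tuchin and Vijayakumar \cite{BTV} reduced the cost with a quasi-classical approximation. Their result is a triple integral, over $a'$, the final Landau level and the emission angle, of a rapidly oscillating function. It assumes vanishing longitudinal momentum $p_z$, large $a$ and $a'$, and a rotational energy much smaller than the total energy. In this paper we carry out two of the three integrations, trade the third for a non-oscillating weight, and lift these three assumptions.

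The relevant parameter is easy to estimate. Let the fermion have velocity $\bm v$ and Lorentz factor $\gamma\gg1$ relative to the medium, which moves with velocity $\bm V=\bm\Omega\times\bm r$. For small $V$,
\begin{equation}\label{eq:est}
1-(\bm v+\bm V)^2\approx\frac{1-\delta}{\gamma^2}\,,\qquad \delta=2\gamma^2\,\bm v\cdot\bm V\,.
\end{equation}
Rotation must therefore be kept to all orders once $V\sim\gamma^{-2}$. The classical intensity diverges at $\delta=1$ \cite{BKTV2}, and the quantum recoil decides what happens there and beyond.

Like Ref.~\cite{BTV}, we start from the exact matrix element and expand it in the manner of Sokolov and Ternov \cite{ST}. The new step is to sum over $a'$ with a generating function. The problem then becomes an orbit average of synchrotron-Cherenkov radiation. That process is well known for homogeneous media \cite{STE,ANK}, and the same Airy structure occurs in the synchrotron emission of massive vector quanta \cite{Zakharov1,Zakharov2}. Tuchin \cite{Tuchin} has shown that the rotational shift of the photon frequency lets an unmagnetized plasma radiate at one loop, which is the counterpart of the Cherenkov term below. To our knowledge, the reduction of the rotating Landau problem to this form and its consequences are new.

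Sec.~\ref{sec:exact} sets up the exact intensity. In Sec.~\ref{sec:radial} we sum over $a'$ for an arbitrary Landau level. The quasi-classical spectrum is derived in Sec.~\ref{sec:qc}, and finite rotation velocities are treated in Sec.~\ref{sec:finite}. Sec.~\ref{sec:results} presents the consequences, and Sec.~\ref{sec:summary} a summary.

We set $\hbar=c=1$, $b=|qB|$ and $\alpha_q=q^2/4\pi$. The vectors $\bm B$ and $\bm\Omega$ lie along $z$, and $qB<0$, so that $\Omega>0$ means co-rotation. The case $qB>0$ follows from $\Omega\to-\Omega$.

\section{Exact Radiation Intensity}\label{sec:exact}

In the model of \cite{BKTV1,BKTV2} the fermion Hamiltonian is $H=\bm\alpha\cdot\bm\Pi+\beta M+\Omega J_z$, with $\bm\Pi=\bm p-q\bm A$. The photon field does not rotate and couples to the current $q\bm\alpha$. The levels are
\begin{equation}\label{eq:levels}
E=\ve+m\Omega\,,\qquad \ve=\sqrt{M^2+p_z^2+p_\perp^2}\,,\qquad p_\perp^2=2nb\,,\qquad m=n-a-\tfrac12\,.
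\end{equation}
We take $n\ge1$ and write $\gamma=\ve/M$ and $\bm v=(p_\perp,0,p_z)/\ve$. Primes denote the final state. The radius of the orbit and the distance of its center from the axis are
\begin{equation}
\rho=\frac{p_\perp}{b}\,,\qquad R=\sqrt{\frac{2a+1}{b}}\,.
\end{equation}
We assume $|\Omega|(\rho+R)<1$ and, like \cite{BTV}, ignore the boundary at the light cylinder. The sum over final states then needs a causal cutoff \cite{BKTV1}. We impose it as $\omega\le2\ve$, a limit that none of the spectra found below reaches.

The transverse motion consists of two commuting oscillators. The first has the annihilation operator $c_1=(\Pi_x-i\Pi_y)/\sqrt{2b}$. The second describes the center of the orbit and contains $a$ quanta. For a photon with $\bm k=\omega(\sin\theta,0,\cos\theta)$, the factor $e^{-i\bm k\cdot\bm r}$ displaces each oscillator by an amplitude of modulus $\sqrt x$, where $x=k_\perp^2/2b$. Its matrix elements are the Laguerre functions
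\begin{equation}
\langle n'|e^{\sqrt x(c_1-c_1^\dagger)}|n\rangle=I_{n,n'}(x)=\sqrt{\frac{n'!}{n!}}\,e^{-x/2}x^{(n-n')/2}L_{n'}^{n-n'}(x)\,.
\end{equation}
With $p_z'=p_z-\omega\cos\theta$, the golden rule gives
\begin{equation}\label{eq:exact}
\frac{dW}{d\omega\,d\cos\theta}=\alpha_q\omega^2\sum_{n',a'}\delta(\omega-\ve+\ve'-l\Omega)\,I_{a,a'}^2(x)\,S\,,\qquad l=n-n'+a'-a\,.
\end{equation}

Here $S$ is the squared current, averaged over the initial spin and summed over the final spin and the photon polarizations. The spin-up and spin-down components of a Landau state contain $n-1$ and $n$ quanta of the first oscillator. Their amplitudes form a free spinor of velocity $\bm v$, with projector $P=\frac12(1+\bm\alpha\cdot\bm v+\beta/\gamma)$. Define
\begin{equation}\label{eq:AD}
A\pm D=\begin{cases}I_{n,n'-1}\\ I_{n-1,n'}\end{cases}\,,\qquad
\tilde A\pm\tilde D=\begin{cases}I_{n-1,n'-1}\\ I_{n,n'}\end{cases}\,.
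\end{equation}
The vertices for the polarizations $(0,1,0)$ and $(\cos\theta,0,-\sin\theta)$ are then
\begin{equation}
\Gamma_1=A\alpha_y-iD\alpha_x\,,\qquad
\Gamma_2=\cos\theta\,(A\alpha_x+iD\alpha_y)-\sin\theta\,(\tilde A\alpha_z+\tilde D\gamma_5)\,,
\end{equation}
and $S=\frac12\sum_i\Tr(P'\Gamma_iP\Gamma_i^\dagger)$. The traces are
\begin{equation}\label{eq:traces}
\begin{gathered}
\tfrac12\Tr(P'\alpha_iP\alpha_j)=Q\delta_{ij}+\tfrac12(v_iv_j'+v_jv_i')\,,\qquad Q=\tfrac12\Big(1-\bm v\cdot\bm v'-\frac1{\gamma\gamma'}\Big)\,,\\
\tfrac12\Tr(P'\gamma_5P\gamma_5)=Q+\bm v\cdot\bm v'\,,\qquad
\tfrac12\Tr(P'\alpha_iP\gamma_5)=\tfrac i2(\bm v\times\bm v')_i\,.
\end{gathered}
\end{equation}
They give
\begin{align}\label{eq:S}
S={}&Q\big[(1+\cos^2\theta)(A^2+D^2)+\sin^2\theta\,(\tilde A^2+\tilde D^2)\big]+v_\perp v_\perp'D^2+\bm v\cdot\bm v'\sin^2\theta\,\tilde D^2\nonumber\\
&+(Av_\perp\cos\theta-\tilde Av_z\sin\theta)(Av'_\perp\cos\theta-\tilde Av'_z\sin\theta)+\sin\theta\cos\theta\,(v_\perp'v_z-v_z'v_\perp)D\tilde D\,.
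\end{align}
This is a rearrangement of Eq.~(27) of \cite{RoSyRa}. Note that $D$ and $\tilde D$ appear only in pairs.

\section{Sum over the Radial Quantum Number}\label{sec:radial}

The numbers $I^2_{a,a'}(x)$ form a probability distribution in $a'$. Let $\mathcal D(w)$ be the displacement operator of an oscillator with number operator $\hat N$. We use $e^{it\hat N}\mathcal D(w)e^{-it\hat N}=\mathcal D(we^{it})$, the composition law of displacements, and $\langle a|\mathcal D(w)|a\rangle=e^{-|w|^2/2}L_a(|w|^2)$ \cite{CG}. The characteristic function of the distribution is then
\begin{equation}\label{eq:g}
g(t)=\sum_{a'}I^2_{a,a'}(x)\,e^{it(a'-a)}=e^{ix\sin t}f(s)\,,\qquad f(s)=e^{-s^2/2}L_a(s^2)\,,\qquad s=2\sqrt x\,\Big|\sin\frac t2\Big|\,.
\end{equation}
We compare it with
\begin{equation}\label{eq:g0}
g_0(t)=e^{ixt}J_0(k_\perp Rt)=\big\langle e^{it(x+k_\perp R\cos\varphi)}\big\rangle\,,\qquad \langle\cdots\rangle\equiv\frac1\pi\int_0^\pi d\varphi\,(\cdots)\,.
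\end{equation}
The comparison is suggested by the Bessel asymptotics of Laguerre polynomials of large degree \cite{Szego}, but we need an estimate that holds for every $a$.

Put $\nu^2=4a+2$, so that $\nu\sqrt x=k_\perp R$. The Laguerre equation reads $f''+f'/s+\nu^2f=s^2f$. Also $|f|\le1$, because $f$ is a matrix element of a unitary operator. The difference $f_1=f-J_0(\nu s)$ vanishes at $s=0$ together with its derivative, and it obeys $f_1''+f_1'/s+\nu^2f_1=s^2f$. For $Z^2=f_1'^2+\nu^2f_1^2$ this implies
\begin{equation}
(Z^2)'=2s^2ff_1'-\frac{2f_1'^2}{s}\le2s^2Z\,.
\end{equation}
Hence $|f_1'|\le Z\le s^3/3$ and $|f_1|\le s^4/12\le x^2t^4/12$.

Next, $0\le xt^2-s^2\le xt^4/12$ and $|dJ_0(w)/d(w^2)|\le1/4$, so $|J_0(\nu s)-J_0(\nu\sqrt x\,t)|\le\nu^2xt^4/48$. Finally, $|\sin t-t|\le|t|^3/6$. Adding the three errors gives
\begin{equation}\label{eq:bound}
|g(t)-g_0(t)|\le\frac{x|t|^3}{6}+\frac{x\,(2x+2a+1)\,t^4}{24}
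\end{equation}
for all $a\ge0$, $x\ge0$ and real $t$. For any function $G(j)=\int dt\,\hat G(t)e^{ijt}$ we therefore have
\begin{equation}\label{eq:rule}
\sum_{a'}I^2_{a,a'}(x)\,G(a'-a)\simeq\big\langle G(x+k_\perp R\cos\varphi)\big\rangle\,,
\end{equation}
with an error no larger than the integral of $|\hat G(t)|$ times the right-hand side of \eq{eq:bound}.

In \eq{eq:exact} the number $a'$ enters only through $I^2_{a,a'}$ and the delta function. Writing the latter as an integral over a time $\tau$ produces $g(\Omega\tau)$. Replacing $g$ by $g_0$ yields
\begin{equation}\label{eq:lines}
\frac{dW}{d\omega\,d\cos\theta}\simeq\alpha_q\omega^2\sum_{n'}S\,\Big\langle\delta\big(\omega-\ve+\ve'-\Omega\,[\,n-n'+x+k_\perp R\cos\varphi\,]\big)\Big\rangle\,.
\end{equation}
Each line is Doppler broadened by the motion of the center of the orbit.

To find the accuracy of \eq{eq:lines}, expand $g$ and $g_0$ in powers of $\Omega$ and $\Omega R$. Each power of $\tau$ becomes a derivative of the delta function. It can be integrated over $\omega$ at fixed $\theta$, since $\partial(\omega+\ve')/\partial\omega=1-v_z'\cos\theta>0$. By \eq{eq:bound}, the two expansions differ only in terms that contain $\Omega^3$ or $\Omega^2(\Omega R)^2$.

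The intensity of every line $n'<n$ given by \eq{eq:lines} is thus exact through order $\Omega^2$ at fixed $a$, and it includes all terms of the form $(\Omega R)^j$ and $\Omega(\Omega R)^j$. Nothing has been assumed about $n$, $a$, $p_z$ or $b/M^2$.

\section{Quasi-Classical Approximation of the Intensity}\label{sec:qc}

Let $\vt$ be the pitch angle, $\tan\vt=p_\perp/p_z$, and define
\begin{equation}\label{eq:params}
\chi=\frac{bp_\perp}{M^3}\,,\qquad \delta_0=\frac{4n\,\ve\Omega}{M^2}\,,\qquad \delta_1=\frac R\rho\,\delta_0=\frac{4\sqrt{n(a+\frac12)}\;\ve\Omega}{M^2}\,.
\end{equation}
We let $\gamma\to\infty$ with $\chi$ and $\vt\in(0,\pi)$ fixed and with $\delta_0,\delta_1$ bounded. Then $n=p_\perp^3/(2\chi M^3)\sim\gamma^3$ and $|\Omega|(\rho+R)=O(\gamma^{-2})$. The photon is described by
\begin{equation}
\xi=\frac\omega\ve\in(0,1)\,,\qquad \psi=\theta-\vt\,,\qquad u=\frac{l\Omega}{\omega}\,,\qquad \delta=2\gamma^2u\,.
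\end{equation}
Sec.~\ref{sec:radial} confines $u$ to values of order $\gamma^{-2}$, and the Airy function below confines $\psi$ to values of order $\gamma^{-1}$. We first keep the leading order and then examine the corrections.

Only $I_{n,n'}$ needs a WKB approximation. Let $x_0=(\sqrt N-\sqrt{N'})^2$ and $x_0'=(\sqrt N+\sqrt{N'})^2$, and define
\begin{equation}\label{eq:langer}
\mathcal I(N,N')=\left[\frac{4y}{(x_0-x)(x_0'-x)}\right]^{1/4}\Ai(y)\,,\qquad
\frac23y^{3/2}=\int_x^{x_0}\frac{\sqrt{(x_0-x')(x_0'-x')}}{2x'}\,dx'\,,
\end{equation}
continued analytically through $x_0$. For fixed $n'/n\in(0,1)$ and $x$ in a neighborhood of $x_0$, one has $I_{n,n'}=\mathcal I(n+\frac12,n'+\frac12)$ up to an error $O(1/n)$ relative to the envelope of the Airy function \cite{Olver,DGS}. Close to $x_0$, Eq.~\eq{eq:langer} takes the familiar form \cite{ST}
\begin{equation}\label{eq:airy}
\mathcal I=\Lambda^{-1/2}\Ai(y)\,,\qquad y=\Lambda\Big(1-\frac x{x_0}\Big)\,,\qquad\Lambda=(x_0^2NN')^{1/6}\,,
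\end{equation}
with relative corrections $O(1-x/x_0)$.

The four functions in \eq{eq:AD} are the values of $\mathcal I$ at $(n\pm\frac12,n'\pm\frac12)$. We expand about the center $(n,n')$. Each derivative is of order $1/\gamma$, so up to relative corrections $O(\gamma^{-2})$
\begin{equation}\label{eq:centered}
A=\tilde A=\mathcal I\,,\qquad D=\tfrac12(\partial_N-\partial_{N'})\mathcal I\,,\qquad\tilde D=-\tfrac12(\partial_N+\partial_{N'})\mathcal I\,.
\end{equation}

Energy conservation, $\ve'=\ve-\omega(1-u)$, gives the exact relation
\begin{equation}
(p_\perp-k_\perp)^2-p_\perp'^2=2\ve\omega\,(1-v\cos\psi-u)+\omega^2u(2-u)\,.
\end{equation}
Its right-hand side is $\ve\omega\,[\gamma^{-2}+\psi^2-2(1-\xi)u]$ to leading order. Hence $p_\perp'\approx(1-\xi)p_\perp$, $n'\approx(1-\xi)^2n$, $x\approx x_0\approx\xi^2n$, and
\begin{equation}\label{eq:ratio}
1-\frac x{x_0}=1-\frac{k_\perp^2}{(p_\perp-p_\perp')^2}\approx\frac{\gamma^{-2}+\psi^2-2(1-\xi)u}{(1-\xi)\sin^2\vt}\,.
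\end{equation}
Introduce
\begin{equation}\label{eq:defs}
\kappa=\left[\frac{\xi}{\chi(1-\xi)}\right]^{2/3},\qquad\tilde\kappa=2^{-2/3}\kappa\,,\qquad\mu=1-(1-\xi)\delta\,,\qquad h=1-\xi+\frac{\xi^2}2\,.
\end{equation}
Then $\Lambda=\tilde\kappa(1-\xi)\gamma^2\sin^2\vt$ and
\begin{equation}\label{eq:y}
y=\tilde\kappa\,(\gamma^2\psi^2+\mu)\,.
\end{equation}
Since $\partial_Ny=\Lambda/(n\xi)=1/(\tilde\kappa^{1/2}\gamma\sin\vt)$ and $\partial_{N'}y=-\partial_Ny/(1-\xi)$, Eq.~\eq{eq:centered} gives
\begin{equation}
\frac{D}{2-\xi}=\frac{\tilde D}{\xi}=\frac{\Lambda^{-1/2}\Ai'(y)}{2(1-\xi)\,\tilde\kappa^{1/2}\gamma\sin\vt}\,.
\end{equation}

The final pitch angle is $\vt'\approx\vt-\xi\psi/(1-\xi)$, so that $Q\approx\xi^2(\psi^2+\gamma^{-2})/[4(1-\xi)^2]$. The product of the two parentheses in the second line of \eq{eq:S} is $A^2\psi^2/(1-\xi)$, and the last term is of higher order. Thus $S\approx[2Q+\psi^2/(1-\xi)]A^2+\sin^2\vt\,(D^2+\tilde D^2)$, or
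\begin{equation}\label{eq:Sqc}
S=\frac{1}{(1-\xi)^2\gamma^2\Lambda}\left\{h\Big[\gamma^2\psi^2\Ai^2(y)+\frac{\Ai'^2(y)}{\tilde\kappa}\Big]+\frac{\xi^2}2\Ai^2(y)\right\}.
\end{equation}

We now sum over the final states. Poisson's formula turns the sum of the delta function over $n'$ into $(b/\ve'+\Omega)^{-1}\sum_je^{2\pi ijn'_*}$, where $n'_*(\omega,\theta,a')$ solves energy conservation. The terms with $j\neq0$ describe the individual lines. Because $\partial n'_*/\partial a'=O(\gamma^{-2})$, Eq.~\eq{eq:g} shows that the sum over $a'$ changes their rate of oscillation in $\omega$ only by a fraction $O(\gamma^{-2})$. They therefore drop out of the spectrum averaged over many level spacings. The term $j=0$ gives $(\ve'/b)[1+O(\gamma^{-2})]$.

The summand now depends smoothly on $a'$ through $\delta$, with slope $\partial\delta/\partial a'\approx\delta_0/(2n\xi)$. We apply \eq{eq:rule}, after a smooth cutoff in $\delta$ outside the support of the average. The relevant $t$ are of the order of this slope, and \eq{eq:bound} gives an error $O(n^{-2})$, uniformly in $a$. Since $n-n'+x\approx2n\xi=k_\perp\rho$, the sum over $a'$ becomes an average with
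\begin{equation}\label{eq:delta}
u=\Omega\sin\vt\,(\rho+R\cos\varphi)\,,\qquad\delta=\delta_0+\delta_1\cos\varphi\,.
\end{equation}
This is the quantity $\delta$ of \eq{eq:est}, evaluated at the point $\varphi$ of the orbit.

Collecting the factors, and writing $\tilde\psi=\tilde\kappa^{1/2}\gamma\psi$ and $y=\tilde\psi^2+\tilde\kappa\mu$, we obtain the distribution in frequency and angle:
\begin{equation}\label{eq:angular}
\frac{dW}{d\xi\,d\tilde\psi}=\frac{2\alpha_qM^2\xi}{1-\xi}\left\langle\frac h{\tilde\kappa}\big[\tilde\psi^2\Ai^2(y)+\Ai'^2(y)\big]+\frac{\xi^2}2\Ai^2(y)\right\rangle.
\end{equation}

The angular integral follows from the identity \cite{Aspnes}
\begin{equation}
\int_{-\infty}^\infty d\tilde\psi\,\Ai^2(\tilde\psi^2+y_0)=\tfrac12\Ai_1(2^{2/3}y_0)\,,\qquad\Ai_1(\eta)\equiv\int_\eta^\infty\Ai(\eta')\,d\eta'\,,
\end{equation}
which holds for all real $y_0$. By the Airy equation, $\tilde\psi^2\Ai^2+\Ai'^2=(\frac12\partial^2_{y_0}-y_0)\Ai^2$. The integral of the square bracket in \eq{eq:angular} is therefore $\tilde\kappa\,[-\Ai'(\eta)/\kappa-\frac12\mu\Ai_1(\eta)]$, where $\eta=\kappa\mu$. We arrive at
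\begin{subequations}\label{eq:main}
\begin{align}
\frac{dW}{d\xi}&=\frac{\alpha_qM^2}{\pi}\int_0^\pi d\varphi\;F(\xi,\chi,\delta_0+\delta_1\cos\varphi)\,,\\
F(\xi,\chi,\delta)&=\xi\left[(h\delta-1)\Ai_1(\eta)-\frac{2h}{(1-\xi)\kappa}\Ai'(\eta)\right],\qquad\eta=\kappa\,[1-(1-\xi)\delta]\,.
\end{align}
\end{subequations}
Eq.~\eq{eq:main} is the principal result of the paper. At $\Omega=0$ it reduces to the standard quantum synchrotron spectrum \cite{BLP}. The function $F$ is the synchrotron-Cherenkov spectrum for a refractive index $1+u$, and $\mu$ is the combination found in \cite{Zakharov2} for a photon of squared mass $-2u\omega^2$.

It remains to examine the corrections. The masses enter \eq{eq:S} only through $\gamma^{-2}$, $\gamma'^{-2}$ and $1/\gamma\gamma'$, and $D,\tilde D$ enter only in pairs. The quantities $u$, $1/\Lambda$ and $\Omega\ve/b$ are $O(\gamma^{-2})$. Every correction of relative order $1/\gamma$ is therefore odd in $\psi$ and integrates to zero. The relative error of \eq{eq:main} is $O(\gamma^{-2})$.

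At $p_z=0$ we can compare with \cite{BTV}. In place of the term $-2(1-\xi)u$ in \eq{eq:ratio}, the Airy argument in the arXiv version of that paper contains
\begin{equation}\label{eq:theirs}
-\frac{E'}{E}\,\frac\Omega3\left(\frac{8l}\omega+\frac mE+\frac{m'}{E'}\right)
=-2\,\frac{E'}E\,u-\frac{E'}E\,\frac\Omega3\left(\frac{2l}\omega+\frac mE+\frac{m'}{E'}\right).
\end{equation}
Apart from the factor $E'/E$, the last term is the relative change of $\Lambda\propto(\omega-l\Omega)^{2/3}(\ve\ve')^{1/3}$ caused by rotation. It should multiply the small quantity \eq{eq:ratio} instead of being added to it, and so it does not belong at this order.

The classical limit confirms this. A centered orbit is a circle traversed with speed $v+\Omega\rho$. The amplitude of its $l$-th harmonic involves $J_l\big(l(v+\Omega\rho)\sin\theta\big)$, whose Airy argument is proportional to $\gamma^{-2}+\psi^2-2\Omega\rho$, in agreement with \eq{eq:ratio}. With $l/\omega=\rho$ and $m/E=m'/E'=\rho/2$, Eq.~\eq{eq:theirs} gives $-3\Omega\rho$ instead.

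\section{Finite Rotation Velocity}\label{sec:finite}

We next let $b,\Omega\to0$ at fixed $p_\perp$, $p_z$, $M$, $\Omega\rho$ and $\Omega R$. The rotational energy $m\Omega$ is now comparable to $E$, and the speed $v$ is arbitrary.

For a photon polarization $\bm e$, completeness turns the sum over final states into
\begin{equation}
\langle i|\,\bm e\cdot\bm\alpha\;e^{i\bm k\cdot\bm r}P_+\,\delta(\omega-E+H)\,e^{-i\bm k\cdot\bm r}\;\bm e\cdot\bm\alpha\,|i\rangle\,,
\end{equation}
where $P_+$ projects on positive $\ve'$. The exponentials shift $\bm\Pi\to\bm\Pi-\bm k$ and $\Omega J_z\to\Omega J_z-\bm k\cdot\bm V$. All commutators among $\bm\Pi$, $\bm V$ and $\Omega J_z$, and that of $\Omega J_z$ with $\bm\alpha$, are $O(b)$. To leading order these operators can be replaced by their classical values, distributed uniformly over the two oscillator phases. We rotate the axes so that $\bm v$ lies in the $xz$ plane. Then
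\begin{equation}
\bm V=\Omega\,(\rho+R\cos\varphi,\;R\sin\varphi,\;0)\,,
\end{equation}
and the first trace in \eq{eq:traces} gives
\begin{equation}\label{eq:free}
W=\frac{\alpha_q}{2\pi}\left\langle\int d^3k\;\delta(\omega-\bm k\cdot\bm V-\ve+\ve')\Big[1-(\hat{\bm k}\cdot\bm v)(\hat{\bm k}\cdot\bm v')-\frac1{\gamma\gamma'}\Big]\right\rangle,
\end{equation}
where $\ve'\bm v'=\ve\bm v-\bm k$ and $\ve'$ is the corresponding free energy.

Define
\begin{equation}
\lambda=\hat{\bm k}\cdot(\bm v+\bm V)-1\,,\qquad\sigma=1-(1-\hat{\bm k}\cdot\bm V)^2\,.
\end{equation}
Then $\ve'^2-(\ve-\omega+\bm k\cdot\bm V)^2=\omega(\omega\sigma-2\ve\lambda)$, with the root $\omega_*=2\ve\lambda/\sigma$. There are two ways for this root to be positive.

If $\lambda<0$ and $\sigma<0$, then $\hat{\bm k}\cdot\bm V<0$ and $|\lambda|>|\hat{\bm k}\cdot\bm V|$. This makes $\ve-\omega_*+\bm k\cdot\bm V$ negative, so the root is spurious. If $\lambda>0$, then $0<\lambda<\hat{\bm k}\cdot\bm V<1$. The root is physical and obeys $\omega_*<2\ve$.

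For the physical root the delta function equals $2\ve'\delta(\omega-\omega_*)/(\omega_*\sigma)$. The square bracket in \eq{eq:free}, multiplied by $\ve'$, equals $\ve[v^2-(\hat{\bm k}\cdot\bm v)^2]+\omega_*\lambda$. Therefore
\begin{equation}\label{eq:finite}
W=\frac{2\alpha_q\ve^2}{\pi}\left\langle\int_{\lambda>0}do_{\hat k}\;\frac\lambda{\sigma^2}\Big[v^2-(\hat{\bm k}\cdot\bm v)^2+\frac{2\lambda^2}\sigma\Big]\right\rangle.
\end{equation}
This holds to all orders in $V$. It is nonzero exactly when $|\bm v+\bm V|>1$ on an arc of the orbit. Otherwise the leading term vanishes and the intensity is of higher order in $b$.

Eqs.~\eq{eq:main} and \eq{eq:finite} were derived independently, and their domains overlap. For $V\sim\gamma^{-2}$ let $\psi$ now denote the angle between $\bm k$ and $\bm v$. Then $\sigma\approx2u$, $\lambda\approx u-\frac12(\psi^2+\gamma^{-2})$, $\xi=\lambda/u$ and $do=2\pi u\,d\xi$. The expression being averaged in \eq{eq:finite} becomes
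\begin{equation}\label{eq:overlap}
\alpha_qM^2\int_0^{1-1/\delta}d\xi\;\xi\,(h\delta-1)\,,\qquad\delta>1\,.
\end{equation}
The same expression follows from \eq{eq:main} as $\chi\to0$, because $\Ai_1(\eta)$ then tends to the step function $\Theta(-\mu)$.

\section{Analytical Results}\label{sec:results}

We write the total intensity given by \eq{eq:main} as $W=\alpha_qM^2\langle w\rangle$, with $w(\chi,\delta)=\int_0^1F\,d\xi$.

\emph{The threshold.} For $\chi\ll1$ and $\delta\le1$ only small $\xi$ contribute. There $F=\xi\mu K(\eta)+O(\xi^3)$, where $K(\eta)=-2\Ai'(\eta)/\eta-\Ai_1(\eta)$. The Mellin transform of $\Ai$ gives
\begin{equation}\label{eq:mellin}
\int_0^\infty\eta^pK(\eta)\,d\eta=\frac{p+2}{p+1}\,\frac{\Gamma(p)}{3^{(p+1)/3}\,\Gamma\big(\frac{p+1}3\big)}\,,\qquad p>0\,.
\end{equation}

For $\delta<1$ use the variable $\bar\xi=\xi/(1-\xi)=\chi\kappa^{3/2}$, for which $\xi\,d\xi\approx\bar\xi(1-3\bar\xi)\,d\bar\xi$ and $\mu\approx1-\delta+\bar\xi\delta$. Eq.~\eq{eq:mellin} with $p=2$ and $p=7/2$ gives, at fixed $\mu$,
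\begin{equation}
w_1=\int_0^\infty\bar\xi\,\mu K\,d\bar\xi=\frac{2\chi^2}{3\mu^2}\,,\qquad w_2=\int_0^\infty\bar\xi^2\mu K\,d\bar\xi=\frac{55\,\chi^3}{24\sqrt3\,\mu^{7/2}}\,.
\end{equation}
Then $w\approx w_1-3w_2+\delta\,\partial_\mu w_2$, evaluated at $\mu=1-\delta$. For $\delta=1$ we have $\mu=\xi$ and $\eta\approx\xi^{5/3}\chi^{-2/3}$, which calls for $p=4/5$. For $\delta>1$ we integrate \eq{eq:overlap}. Altogether, as $\chi\to0$,
\begin{equation}\label{eq:three}
w\simeq\begin{cases}
\dfrac{2\chi^2}{3(1-\delta)^2}\left[1-\dfrac{55\sqrt3}{16}\,\dfrac{(1+\delta/6)\,\chi}{(1-\delta)^{5/2}}\right], & \delta<1\,,\\[3ex]
\dfrac{14\,\Gamma(4/5)}{15\cdot3^{3/5}\,\Gamma(3/5)}\,\chi^{6/5}\,, & \delta=1\,,\\[3ex]
\dfrac{(\delta-1)^3(7\delta-3)}{24\,\delta^3}\,, & \delta>1\,.
\end{cases}
\end{equation}

The first term of the first line is the Li\'enard intensity for the Lorentz factor \eq{eq:est}. Its average over the orbit is $\frac23\chi^2(1-\delta_0)[(1-\delta_0)^2-\delta_1^2]^{-3/2}$. At $\delta=0$ the bracket reproduces the known first quantum correction \cite{ST,BLP}.

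Recoil cuts off the classical divergence at $1-\delta\sim\chi^{2/5}$. Above the threshold $\delta_0+|\delta_1|=1$ the intensity is of order $\alpha_qM^2$ instead of $\alpha_qM^2\chi^2$. The examples of \cite{BTV} lie on both sides of it. For $b=10^{-2}M^2$, $\Omega=10^{-5}M$ and $a=500$, one has $(\delta_0,\delta_1)\approx(0.18,0.13)$ at $n=10^3$ and $(5.7,1.3)$ at $n=10^4$.

\emph{Enhancement and suppression.} Differentiating \eq{eq:main} gives
\begin{equation}\label{eq:derivs}
\frac{\partial F}{\partial\delta}=\xi\Big[h\,(\Ai_1+\eta\Ai)+\frac{\kappa\xi^2}2\Ai\Big]\,,\qquad
\frac{\partial^2F}{\partial\delta^2}=-\xi(1-\xi)\kappa\Big[h\eta+\frac{\kappa\xi^2}2\Big]\Ai'\,.
\end{equation}
For $\delta\le1$ we have $\eta>0$, so both derivatives are positive for every $\xi$ and $\chi$. Below the threshold, convexity implies that the spectrum increases with $R$ at every frequency. It also gives $\langle F\rangle\ge F|_{\delta=\delta_0}$, so co-rotation enhances the spectrum at every frequency.

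For counter-rotation the answer depends on the orbit. If $R\le\rho$, that is, if $m>0$, then $\delta\le0$ on the whole orbit. The spectrum is suppressed at every frequency for all $\delta_0<0$.

If $R>\rho$, then $\delta>0$ on the arc $\cos\varphi<-\rho/R$. As $\delta\to\infty$ at fixed $\chi$, we have $\Ai_1\to1$ and $\Ai'=O(\delta^{1/4})$, so that $w/\delta\to\int_0^1\xi h\,d\xi=7/24$. The rest of the orbit gives a bounded contribution. Hence, for $\delta_0\to-\infty$ at fixed $R/\rho$ and $\chi$,
\begin{equation}\label{eq:reversal}
W\simeq\frac{7\alpha_qM^2|\delta_0|}{24\pi}\left[\sqrt{\frac{R^2}{\rho^2}-1}-\arccos\frac\rho R\right].
\end{equation}
The bracket is positive, so the intensity eventually exceeds its value without rotation. The suppression found in \cite{BKTV1,BKTV2} thus persists at all angular velocities covered by \eq{eq:main} if and only if the orbit encloses the axis.

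\emph{Large $\chi$.} As $\chi\to\infty$ at fixed $\delta$, Eq.~\eq{eq:derivs} gives $\partial_\delta F\to\xi h/3$. Therefore
\begin{equation}
W-W|_{\Omega=0}\simeq\frac7{18}\,\alpha_q\,n\,\ve\,\Omega\,,
\end{equation}
which does not depend on $a$.

\emph{Longitudinal motion.} The momentum $p_z$ enters \eq{eq:main} only through the factor $\ve$ in $\delta_0$ and $\delta_1$. A state with $p_z\ne0$ has the same intensity as the state with $p_z=0$, the same $n$ and $a$, and the angular velocity $\Omega\,\ve/\sqrt{M^2+p_\perp^2}$. This is the time dilation of the rotation. Results computed at $p_z=0$ cannot be boosted along $z$ at fixed $\Omega$.

\emph{Plasma.} The sum over $n$, $a$ and $p_z$, combined with the average over the orbit, is the phase-space integral $\int d^3r\,d^3p/(2\pi)^3$. Consider one species with $N_c$ colors and occupation number $n_F(\ve)$. Away from the boundary, its rate of $q\to q\gamma$ is
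\begin{equation}\label{eq:plasma}
\omega\frac{dN}{dt\,d^3r\,d^3k}=\frac{2N_c\alpha_qM^2}{(2\pi)^3\omega^2}\int_\omega^\infty d\ve\;\ve\,n_F(\ve)\,[1-n_F(\ve-\omega)]\;F\Big(\frac\omega\ve,\;\frac{b\,\ve\sin\theta}{M^3},\;\frac{2\ve^2}{M^2}\,\hat{\bm k}\cdot\bm V(\bm r)\Big)\,.
\end{equation}
Integrated over an axially symmetric region, this rate is even in $\Omega$ and does not depend on the sign of the charge. The charge asymmetry of \cite{RoSyRa} was obtained in a different setting, with the occupation number $n_F(E)$ and a cutoff on $a$, and \eq{eq:plasma} does not describe it.

\section{Summary and Outlook}\label{sec:summary}

We have performed the sum over the radial quantum number in the synchrotron radiation of a rotating fermion. For an arbitrary Landau level the result is \eq{eq:lines}. In the quasi-classical limit it leads to the spectrum \eq{eq:main}, which replaces the triple integral of \cite{BTV}, corrects its Airy argument, and holds for all $a$ and $p_z$. When the rotation velocity is not small, the leading intensity is given by \eq{eq:finite}.

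The inequality \eq{eq:bound} is rigorous. The other approximations are asymptotic expansions in the limits stated, for which we have not derived bounds with explicit constants. We have made no numerical comparison with the exact sums.

All results refer to the model of \cite{BKTV1,BKTV2}. In it the medium supplies whatever energy is needed to carry the fermion along, even when $|\bm v+\bm V|>1$. The model also omits the convective current $q\bm V\psi^\dagger\psi$. In Sec.~\ref{sec:qc} that current is smaller than the amplitude by a factor $1/\gamma$, but it would change \eq{eq:finite} at finite $V$. An application of \eq{eq:plasma} to heavy-ion collisions must further include annihilation and multiple scattering. The latter could be added with the method of \cite{Zakharov2}, using the local squared photon mass $-2\omega\,\bm k\cdot\bm V$.

\end{document}
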